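\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bid}{\mathbf{1}}
\newcommand{\utau}{{\underline{\tau}}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\ulam}{{\underline{\lambda}}}
\newcommand{\ueta}{{\underline{\eta}}}
\newcommand{\uxi}{{\underline{\xi}}}
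\newcommand{\adj}[1]{{}^t\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\title[Archimedean zeta integrals via Cauchy's formula]{Archimedean Zeta Integrals for Unitary Groups via Cauchy's Integral Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Eischen and Liu for the archimedean doubling zeta integrals of holomorphic discrete series of $\U(a,b)$, for all signatures and all vector weights. A change of variables moves the integral to the compact group $\U(a+b)$, where it becomes a derivative of Cauchy's integral formula. No Weil representation, dimension formula or formal degree is needed. The argument evaluates the integral as a function of $s$, and it corrects a power of $2$ in the original statement.
\end{abstract}

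\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The doubling method of Garrett \cite{Ga84} and of Piatetski-Shapiro and Rallis \cite{PSR} expresses standard $L$-functions of classical groups as integrals of cusp forms against a Siegel Eisenstein series. Eischen, Harris, Li and Skinner used it to construct $p$-adic $L$-functions for unitary groups \cite{EHLS}. Their interpolation formula contained an unevaluated integral at each archimedean place. Eischen and Liu evaluated these integrals in \cite{EL}, and found the modified Euler factors expected from the conjectures of Coates and Perrin-Riou.

The answer is a quotient of gamma functions, but the known derivation is indirect and rests on the theta correspondence. The purpose of this paper is to show that the integral can be done directly.

\subsection{The doubling integral}
At a real place where the unitary group has signature $(a,b)$, with $n=a+b$, the local integral has the form
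\[
 Z(s)=\int_{\U(a,b)} f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})\big((g,1)\big)\,\langle g\cdot v^*,v\rangle\,dg .
\]
Here $v$ is a highest weight vector in the lowest $K$-type of the holomorphic discrete series $\cD_{(\utau;\unu)}$, and $v^*$ is its dual vector. The function $f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})$ lies in a degenerate principal series of $\U(n,n)$. It is obtained from the section of scalar weight $k$ by a differential operator whose order grows with the weight, and this operator is what makes the integral hard. All the data are defined in \S\ref{sec:setup}.

\subsection{Relationship with prior results}
Shimura treated scalar weights \cite{Sh00}. Garrett, working with the Harish-Chandra decomposition, treated certain sections when one of $\utau,\unu$ is scalar \cite{Ga08}. General weights were reached through the Weil representation, by Liu for symplectic groups \cite{Liu} and by Eischen and Liu for unitary groups. The proof in \cite{EL} writes the section as a matrix coefficient in the Schr\"odinger model, transfers it to the Fock model, and applies the Kashiwara--Vergne decomposition. It then compares three lines in a space of harmonic polynomials, evaluates a Gaussian integral, and divides Weyl's dimension formula by Harish-Chandra's formula for the formal degree. Of these steps we keep only a Gaussian integral. Related constants have been computed by Takeda \cite{Ta}, for pullback formulas on quasi-split unitary groups, and by Nakahama \cite{Na}, for restrictions of scalar holomorphic discrete series to symmetric subgroups. We use none of these results.

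Our tools are classical. The change of variables is the Potapov--Ginzburg transform (see \cite{Ne}); it describes the open orbit of \cite{PSR} when the Siegel flag variety is identified with $\U(n)$. A similar passage between $\U(a,b)$ and the Shilov boundary for $\U(n,n)$ underlies the comparison of Hardy spaces by Koufany and {\O}rsted, surveyed in \cite{Ko}. The formula for the matrix coefficient is Harish-Chandra's \cite{HC}, and Cauchy's formula on $\U(n)$ is due to Bochner \cite{Bo} and Hua \cite{Hua}. Identities of Cayley type have long been used for differential operators on automorphic forms, for instance by Shimura \cite{Sh84}. What we add is the observation that these fit together to evaluate $Z(s)$, in Propositions \ref{prop:compact} and \ref{prop:key}.

\subsection{Main results and overview of paper}
Write $d_\utau$ and $d_\unu$ for the dimensions of the irreducible representations of $\GL(a)$ and $\GL(b)$ with highest weights $\utau$ and $\unu$, and put $\nu^*_j=-\nu_{b+1-j}$. Let $E(s)=E\big(s,\cD^*_{(\utau;\unu)}\times\chi^r_{\mathrm{ac}}\big)$ be the modified Euler factor, recalled in \S\ref{sec:E}.

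\begin{thm}[Eischen--Liu; see Remark \ref{rmk:two}]\label{thm:main}
Let $k$ and $r$ be integers such that
\begin{equation}\label{eq:cond}
 k\equiv r \bmod 2,\qquad k\geq n,\qquad \tau_a\geq\tfrac{k+r}{2},\qquad \nu_1\leq-\tfrac{k-r}{2},
\end{equation}
and put $N=\sum\tau_j+\sum\nu^*_j-\frac{a(k+r)}{2}-\frac{b(k-r)}{2}$. Then
\begin{align*}
 Z\big(\tfrac{k-n}{2}\big)
 &=\frac{(2\pi)^{ab}(2\pi i)^{-N}}{d_\utau\, d_\unu}\cdot
 \frac{\prod\limits_{j=1}^a\Gamma\big(\tau_j-j+\frac{k-r}{2}-b+1\big)\prod\limits_{j=1}^b\Gamma\big(\nu^*_j-j+\frac{k+r}{2}-a+1\big)}{\prod_{j=1}^n\Gamma(k-j+1)}\\
 &=\frac{2^{\frac{n(n-3)}{2}}\,i^{-\frac{n(n-1)}{2}-ab}\,(-1)^{nr}}{d_\utau\, d_\unu}\cdot
 \frac{E\big(\frac{k-n+1}{2}\big)}{2^{n(n-1)}\pi^{\frac{n(n-1)}{2}}(-2\pi i)^{-nk}\prod_{j=1}^n\Gamma(k+1-j)} .
\end{align*}
\end{thm}

\begin{rmk}\label{rmk:two}
The hypotheses and definitions are those of \cite[Theorem 5.3.1]{EL}, but the two expressions printed there are $2^{-n/2}$ and $2^{n/2}$ times ours, respectively. The simplest case shows that a correction is needed. If $(a,b)=(1,0)$ and $\tau_1=\frac{k+r}{2}$, then the integrand is identically $1$ and the group has volume $1$. So the integral is $1$, while the printed expressions are $2^{-1/2}$ and $2^{1/2}$.

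Both factors are matters of normalization. The formal degree in \cite[\S5.2]{EL} equals $2^{n/2}d_\utau$ when $b=0$, so it belongs to the measure $2^{-n/2}dg$ and not to the stated measure $dg$. For $2^{-n/2}dg$, Theorem \ref{thm:main} gives exactly the first printed expression. It gives the second as well if the factor $2$ is dropped from the definition of $\Gamma_\bC$.
\end{rmk}

Section \ref{sec:setup} fixes notation. In \S\ref{sec:compact} we rewrite $Z(s)$ as an integral over $\U(n)$, in which the section becomes a derivative of $\det(\bid_n-uX)^{-\alpha}$, where $\alpha=s+\frac{k+n}{2}$. For $\alpha=n$ this function is the Cauchy kernel, and for larger integers $\alpha$ it is, up to a power of $\det u$, a derivative of the Cauchy kernel. In \S\ref{sec:computation} we deduce Theorem \ref{thm:main}. We then extend the formula to all $s$ (Theorem \ref{thm:alls}), which gives the value to the left of the center without a functional equation.

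Apart from linear algebra and the basic representation theory of $\GL(m)$, the proof of Theorem \ref{thm:main} quotes two facts: the volume \eqref{eq:hua} of a matrix ball and Cayley's identity \eqref{eq:cayley}.

\section{The archimedean zeta integrals}\label{sec:setup}

\subsection{The unitary group $\U(a,b)$}
Let $a,b\geq0$ and $n=a+b\geq 1$. We write every $n\times n$ matrix in blocks as $x=\begin{psm}x_1&x_2\\x_3&x_4\end{psm}$, with $x_1$ of size $a\times a$. Empty products and determinants equal $1$, and conditions on an empty weight are void.

Let $G=\U(a,b)$ be the unitary group of $J=\begin{psm}\bid_a&0\\0&-\bid_b\end{psm}$, and let $K=\U(a)\times\U(b)$. The map $g\mapsto z=g_2g_4^{-1}$ identifies $G/K$ with
\[
 \fB=\{z\in M_{a,b}(\bC):\bid_a-z\,\adj{z}>0\},
\]
and $\det(\bid_a-z\,\adj z)=|\det g_4|^{-2}$. As in \cite[\S2.1]{EL}, the Haar measure $dg$ is the product of the probability measure on $K$ and the measure $\det(\bid_a-z\,\adj z)^{-n}\prod|dz_{ij}\,d\bar z_{ij}|$ on $\fB$. Here $|dz\,d\bar z|$ is twice the Lebesgue measure on $\bC$. By \cite[Theorem 2.2.1]{Hua}, the Lebesgue volume of $\fB$ is
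\begin{equation}\label{eq:hua}
 \mathrm{vol}(\fB)=\pi^{ab}\,\frac{\gamma_a\gamma_b}{\gamma_n},\qquad\text{where }\gamma_m=\prod_{j=1}^m\Gamma(j).
\end{equation}
Compact unitary groups carry their Haar probability measures.

\subsection{Principal minors}
Let $\Delta_j(x)$ and $\Delta'_j(x)$ be the upper left and lower right $j\times j$ minors of an $m\times m$ matrix $x$. For integers $\xi_1\geq\dots\geq\xi_m$, put $\xi_{m+1}=0$ and
\[
 \Delta_\uxi=\prod_{j=1}^m\Delta_j^{\xi_j-\xi_{j+1}},\qquad
 \Delta'_\uxi=\prod_{j=1}^m(\Delta'_j)^{\xi_j-\xi_{j+1}},\qquad
 \uxi^*=(-\xi_m,\dots,-\xi_1).
\]
Let $\rho_\uxi$ be the irreducible representation of $\GL(m,\bC)$ with highest weight $\uxi$, and let $d_\uxi$ be its dimension. If $e$ is a highest weight vector of length one for a $\U(m)$-invariant inner product, then
\begin{equation}\label{eq:hw}
 (\rho_\uxi(x)e,e)=\Delta_\uxi(x).
\end{equation}
Indeed, the two sides agree on diagonal matrices, and both are invariant under lower unipotent matrices on the left and upper unipotent matrices on the right.

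Jacobi's identity $\Delta_j(x^{-1})=\Delta'_{m-j}(x)/\det x$ has two consequences that we need:
\begin{gather}
 \Delta_\uxi(x^{-1})=\Delta'_{\uxi^*}(x),\label{eq:inverse}\\
 \det u_4=\det u\cdot\overline{\det u_1}\qquad\text{for }u\in\U(n).\label{eq:jacobi}
\end{gather}

\subsection{Holomorphic discrete series and modified Euler factors}\label{sec:E}
We identify the complexified Lie algebra of a unitary group with the full matrix algebra. We use only the following about $\cD_{(\utau;\unu)}$. It is a unitary representation of $G$, and its lowest $K$-type $V$ is isomorphic to $\rho=\rho_\utau\boxtimes\rho_\unu$ and is annihilated by $\fp^-=\left\{\begin{psm}0&0\\ *&0\end{psm}\right\}$. Take the highest weight vector $v\in V$ of length one. Its dual vector is $v^*=(\,\cdot\,,v)$, so that
\begin{equation}\label{eq:dual}
 \langle g\cdot v^*,v\rangle=\overline{(g\cdot v,v)}.
\end{equation}

From now on $k$ and $r$ satisfy \eqref{eq:cond}, and we put
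\[
 p=\tfrac{k+r}{2},\qquad q=\tfrac{k-r}{2},\qquad \lambda_j=\tau_j-p,\qquad \eta_j=\nu_j^*-q,\qquad \alpha=s+\tfrac{k+n}{2}.
\]
Thus $\ulam$ and $\ueta$ are partitions whose sizes add up to $N$. The point $s=\frac{k-n}{2}$ corresponds to $\alpha=k$. We abbreviate
\begin{equation}\label{eq:Pi}
 \Pi(\alpha)=\prod_{j=1}^a\Gamma(\alpha+\lambda_j-b-j+1)\prod_{j=1}^b\Gamma(\alpha+\eta_j-a-j+1).
\end{equation}

Let $\chi_{\mathrm{ac}}(x)=x/|x|$ and $\Gamma_\bC(x)=2(2\pi)^{-x}\Gamma(x)$. By definition \cite[\S2.3]{EL}, $E(s)$ is the product of $e^{-\pi ix/2}\,\Gamma_\bC(x)=2(2\pi i)^{-x}\Gamma(x)$ over the $n$ numbers
\[
 x=s+\big|\tau_j-\tfrac r2+\tfrac{a-b+1}{2}-j\big|\quad(1\leq j\leq a),\qquad
 x=s+\big|\nu_j-\tfrac r2+\tfrac{n+1}{2}-j\big|\quad(1\leq j\leq b).
\]
By \eqref{eq:cond}, the quantities inside the absolute values are positive in the first family and negative in the second. If we replace $s$ by $s+\frac12$ and reverse the order of the second family, these numbers become the arguments in \eqref{eq:Pi}. Adding them up gives
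\begin{equation}\label{eq:E}
 E\big(s+\tfrac12\big)=2^n\,(2\pi i)^{-N-n\alpha+ab+\frac{n(n-1)}{2}}\;\Pi(\alpha).
\end{equation}

\subsection{The sections and their zeta integrals}
We recall the definitions of \cite[\S\S2.4--2.5]{EL}. Put
\[
 \fs=\frac1{\sqrt2}\begin{pmatrix}\bid_n&-i\bid_n\\ \bid_n&i\bid_n\end{pmatrix},\qquad
 \imath(g,1)=\begin{pmatrix}g_1&0&0&g_2\\0&\bid_b&0&0\\0&0&\bid_a&0\\g_3&0&0&g_4\end{pmatrix}\in\U(n,n)\quad(g\in G).
\]
The classical section is the following function of $h'=\begin{psm}A'&B'\\C'&D'\end{psm}\in\fs^{-1}\U(n,n)\fs$:
\[
 f_k(s,\chi^r_{\mathrm{ac}})(h')=(\det h')^{p}\det(C'i+D')^{-k}\,|\det(C'i+D')|^{-2s+k-n},
\]
where $|\cdot|$ is the usual absolute value. The commuting weight raising operators $\mu^+_X=\begin{psm}0&X\\0&0\end{psm}$, for $X\in M_n(\bC)$, lie in $\Lie\U(n,n)\otimes_\bR\bC$ and act on functions by right differentiation. Let $\mu^+$ be the $n\times n$ matrix with entries $\fs^{-1}\mu^+_{E_{ij}}\fs$, where the $E_{ij}$ are the matrix units. Define
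\[
 \fQ(X)=\Delta_\ulam(X_1)\,\Delta'_\ueta(X_4),\qquad
 f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})=\fQ\Big(\frac{\mu^+}{2\pi i}\Big)f_k(s,\chi^r_{\mathrm{ac}}).
\]
The polynomial $\fQ$ is homogeneous of degree $N$. (The display defining the operator in \cite[\S2.4]{EL} names only the lower right block of $\mu^+$. Both diagonal blocks are meant, as \cite[Proposition 3.4.1]{EL} shows.) The integral to be computed is
\begin{equation}\label{eq:Z}
 Z(s)=\int_G f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})\big(\fs^{-1}\imath(g,1)\fs\big)\,\langle g\cdot v^*,v\rangle\,dg .
\end{equation}

\section{Passage to the compact unitary group}\label{sec:compact}

For a matrix $g$ with $g_4$ invertible, put
\begin{equation}\label{eq:u}
 u=u(g)=\begin{pmatrix}\bid_a&-g_2\\0&g_4\end{pmatrix}^{-1}\begin{pmatrix}g_1&0\\-g_3&\bid_b\end{pmatrix}
 =\begin{pmatrix}g_1-g_2g_4^{-1}g_3&g_2g_4^{-1}\\-g_4^{-1}g_3&g_4^{-1}\end{pmatrix}.
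\end{equation}
Note that $\det g=\det u_1/\det u_4$. We express the measure, the matrix coefficient and the section in terms of $u$.

\subsection{The measure}

\begin{prop}\label{prop:measure}
The map $g\mapsto u$ is a diffeomorphism from $G$ onto the subset $\{\det u_4\neq0\}$ of $\U(n)$, which has full measure. Under this map,
\[
 dg=c\,|\det u_4|^{-2n}\,du,\qquad c=(2\pi)^{ab}\,\frac{\gamma_a\gamma_b}{\gamma_n}.
\]
\end{prop}

\begin{proof}
For $x,x'\in\bC^a$ and $y,y'\in\bC^b$, we have $g\binom{x}{y}=\binom{x'}{y'}$ if and only if $u\binom{x}{y'}=\binom{x'}{y}$. So $g\mapsto u$ is an involution of the set of matrices with invertible lower right block. Since $\|x\|^2-\|y\|^2=\|x'\|^2-\|y'\|^2$ is equivalent to $\|x\|^2+\|y'\|^2=\|x'\|^2+\|y\|^2$, we have $g\in G$ if and only if $u\in\U(n)$. The zero set of the nonzero analytic function $\det u_4$ on the connected group $\U(n)$ has measure zero.

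Differentiating $\begin{psm}\bid_a&-g_2\\0&g_4\end{psm}u=\begin{psm}g_1&0\\-g_3&\bid_b\end{psm}$ along a curve gives
\[
 \begin{pmatrix}\bid_a&-g_2\\0&g_4\end{pmatrix}\dot u=J\,\dot g\begin{pmatrix}\bid_a&0\\u_3&u_4\end{pmatrix}.
\]
As $|\det g|=|\det u|=1$, the map $g^{-1}\dot g\mapsto u^{-1}\dot u$ therefore extends to a $\bC$-linear endomorphism of $M_n(\bC)$ whose determinant has absolute value $|\det u_4|^{2n}$. Real bases of $\Lie G$ and of $\Lie\U(n)$ are complex bases of $M_n(\bC)$. Hence $c\,du=|\det u_4|^{2n}dg$ for a constant $c$. Integrating both sides gives $c=2^{ab}\,\mathrm{vol}(\fB)$, and we apply \eqref{eq:hua}.
\end{proof}

\subsection{The matrix coefficient}
In the variable $u$, the matrix coefficient is given by the same polynomial $\fQ$ that defines the differential operator.

\begin{prop}\label{prop:coefficient}
For $g\in G$, we have $(g\cdot v,v)=(\det u_1)^p(\det u_4)^q\,\fQ(u)$.
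\end{prop}

\begin{proof}
Let $\Phi(g)\in\mathrm{End}(V)$ be the action of $g$ followed by orthogonal projection to $V$, and let $\Psi(g)=\rho(g_1-g_2g_4^{-1}g_3,\,g_4)$. We first prove Harish-Chandra's formula $\Phi=\Psi$. Both functions transform by $\rho$ under left and right translation by $K$. Both are killed by right differentiation along $\fp^-$: the first because $\fp^-V=0$, the second because it is holomorphic in $g$ and right invariant under $\exp\fp^-$. So $\Phi\Psi^{-1}$ descends to a holomorphic function on $G/K=\fB$. The center of $K$ acts on $V$ by scalars, so this function is invariant under $z\mapsto tz$ for $|t|=1$. It is therefore constant, and its value at $z=0$ is the identity.

By \eqref{eq:hw} and \eqref{eq:inverse}, it follows that $(g\cdot v,v)=\Delta_\utau(u_1)\Delta_\unu(u_4^{-1})=\Delta_\utau(u_1)\Delta'_{\unu^*}(u_4)$, which is the assertion.
\end{proof}

\subsection{The section}
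Let $\partial=(\partial/\partial X_{ij})_{1\leq i,j\leq n}$, and put
\[
 P_\alpha(u)=\fQ(\partial)\det(\bid_n-uX)^{-\alpha}\big|_{X=0}.
\]
This is a polynomial in $\alpha$ and the entries of $u$. We will not need to expand it.

\begin{prop}\label{prop:section}
For $g\in G$ and $s\in\bC$,
\[
 f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})\big(\fs^{-1}\imath(g,1)\fs\big)
 =(2\pi i)^{-N}(\det u_1)^p(\det u_4)^q\,|\det u_4|^{2(\alpha-k)}\,P_\alpha(u).
\]
\end{prop}

\begin{proof}
For $h=\begin{psm}A&B\\C&D\end{psm}\in\U(n,n)$ and $h'=\fs^{-1}h\fs$, matrix multiplication gives $C'i+D'=D-B$. Put $\delta(h)=\det(D-B)$. With a local branch of $\log\delta$, we have
\[
 \phi(h):=f_k(s,\chi^r_{\mathrm{ac}})(\fs^{-1}h\fs)=(\det h)^p\,\delta(h)^{-\alpha}\cdot\overline{\delta(h)}^{\,k-\alpha}.
\]
The conjugate of $\mu^+_X$ with respect to $\Lie\U(n,n)$ is $\begin{psm}0&0\\ \adj X&0\end{psm}$. It kills $\delta$, because right multiplication by its exponential changes neither $B$ nor $D$. Hence $\mu^+_X$ kills $\overline\delta$. On the remaining factor, which is holomorphic, $\mu^+_X$ acts by differentiating along $h\exp(t\mu^+_X)$. Now $\det(h\exp\mu_X^+)=\det h$, and
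\[
 \delta(h\exp\mu^+_X)=\delta(h)\det(\bid_n-wX),\qquad w=(D-B)^{-1}(A-C).
\]
Therefore $f_{k,(\utau;\unu)}(s,\chi^r_{\mathrm{ac}})(\fs^{-1}h\fs)=(2\pi i)^{-N}\phi(h)P_\alpha(w)$. For $h=\imath(g,1)$ we have $w=u$ by \eqref{eq:u}, as well as $\delta(h)=(\det u_4)^{-1}$ and $\det h=\det u_1/\det u_4$. Since $k-p=q$, the formula follows.
\end{proof}

\subsection{The zeta integral}

\begin{prop}\label{prop:compact}
For $\mathrm{Re}\,\alpha\geq n$, the integral \eqref{eq:Z} converges absolutely, and
\[
 Z(s)=c\,(2\pi i)^{-N}\,\cI(\alpha),\qquad
 \cI(\alpha)=\int_{\U(n)}P_\alpha(u)\,\overline{\fQ(u)}\,|\det u_4|^{2(\alpha-n)}\,du .
\]
\end{prop}

\begin{proof}
Insert \eqref{eq:dual} and the last three propositions into \eqref{eq:Z}. By \eqref{eq:jacobi} we have $|\det u_1|=|\det u_4|$, so $|\det u_1|^{2p}|\det u_4|^{2q}=|\det u_4|^{2k}$. This gives the stated integrand, which is bounded because $|\det u_4|\leq1$.
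\end{proof}

\section{The computation}\label{sec:computation}

\subsection{Two classical formulas}
The first is the Cauchy formula of Bochner and Hua.

\begin{prop}\label{prop:cauchy}
If $R$ is a polynomial on $M_n(\bC)$ and $X$ has operator norm less than $1$, then
\[
 \int_{\U(n)}\det(\bid_n-uX)^{-n}\,R(u^{-1})\,du=R(X).
\]
\end{prop}

\begin{proof}
Cauchy's identity $\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\uxi s_\uxi(x)s_\uxi(y)$ for Schur polynomials \cite[I, (4.3)]{Mac}, taken at $y=(1,\dots,1)$, gives
\[
 \det(\bid_n-uX)^{-n}=\sum_{\xi_1\geq\dots\geq\xi_n\geq0}d_\uxi\Tr\rho_\uxi(uX).
\]
Grouped by degree, this is a Taylor series, and it converges uniformly in $u$. Every polynomial is a sum of matrix coefficients of these $\rho_\uxi$. For such a coefficient the assertion is Schur orthogonality.
\end{proof}

The second is the Fischer norm of a highest weight vector (see \cite[Chapter XI]{FK}). We prove it by triangularization, as is done for the Gaussian integral in \cite[\S5.1]{EL}.

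\begin{prop}\label{prop:norm}
Let $\xi_1\geq\dots\geq\xi_m\geq0$, and let $F$ be either of the polynomials $\Delta_\uxi$, $\Delta'_\uxi$ on $M_m(\bC)$. Then
\[
 F(\partial)F\big|_{X=0}=\frac{1}{d_\uxi\,\gamma_m}\prod_{j=1}^m\Gamma(\xi_j+m-j+1).
\]
\end{prop}

\begin{proof}
The two polynomials differ by a permutation of the variables, so take $F=\Delta_\uxi$. Let $X$ have independent entries with density $\pi^{-1}e^{-|x|^2}$. Expanding $F$, which has real coefficients, in monomials shows that the left side equals $\bE|F(X)|^2$.

Write $X=wT$, with $w$ unitary and $T$ upper triangular with positive diagonal. Then $F(X)=F(w)\prod T_{jj}^{\xi_j}$. By unitary invariance, $w$ is Haar distributed and independent of $T$. So $\bE|F(w)|^2=1/d_\uxi$, by \eqref{eq:hw} and Schur orthogonality. The entry $T_{jj}$ is the distance from the $j$th column of $X$ to the span of the earlier ones. Given those columns, it is the length of a standard Gaussian vector in $\bC^{m-j+1}$. Hence the $T_{jj}$ are independent, and $\bE\,T_{jj}^{2\xi_j}=\Gamma(\xi_j+m-j+1)/\Gamma(m-j+1)$.
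\end{proof}

\subsection{Computing $\cI(\alpha)$}
Cayley's identity \cite[Theorem 2.1]{CSS} states that, for $n\times n$ matrices and any exponent $t$,
\begin{equation}\label{eq:cayley}
 \det(\partial)\,(\det X)^t=t(t+1)\cdots(t+n-1)\,(\det X)^{t-1}.
\end{equation}

\begin{prop}\label{prop:key}
For every integer $\alpha\geq n$,
\[
 \cI(\alpha)=\frac{\gamma_n}{\gamma_a\gamma_b\,d_\utau\,d_\unu}\cdot\frac{\Pi(\alpha)}{\prod_{j=1}^n\Gamma(\alpha-j+1)} .
\]
\end{prop}

\begin{proof}
Put $l=\alpha-n$ and
\[
 R(X)=\fQ(X)\,(\det X_1\det X_4)^l=\Delta_{\ulam+l}(X_1)\,\Delta'_{\ueta+l}(X_4),
\]
where $l$ is added to every part. As $R$ is a product of principal minors, $\overline{R(u)}=R(u^{-1})$ for $u\in\U(n)$. By \eqref{eq:jacobi}, $|\det u_4|^2=\det u\cdot\overline{\det u_1\det u_4}$. Thus
\begin{equation}\label{eq:absorb}
 \overline{\fQ(u)}\,|\det u_4|^{2l}=(\det u)^l\,R(u^{-1}).
\end{equation}
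Next, \eqref{eq:cayley} in the variable $u^{-1}-X$ gives
\[
 \det(\partial)\det(\bid_n-uX)^{-m}=m(m-1)\cdots(m-n+1)\,\det u\,\det(\bid_n-uX)^{-m-1}.
\]
Using this for $m=n,\dots,\alpha-1$, we get
\begin{equation}\label{eq:raise}
 (\det u)^l\det(\bid_n-uX)^{-\alpha}=\beta\,\det(\partial)^l\det(\bid_n-uX)^{-n},\qquad
 \beta=\frac{\gamma_n}{\prod_{j=1}^n\Gamma(\alpha-j+1)} .
\end{equation}
Since $\U(n)$ is compact, we may differentiate under the integral sign. By \eqref{eq:absorb}, \eqref{eq:raise} and Proposition \ref{prop:cauchy},
\begin{align*}
 \cI(\alpha)&=\beta\,\fQ(\partial)\det(\partial)^l\int_{\U(n)}\det(\bid_n-uX)^{-n}R(u^{-1})\,du\,\Big|_{X=0}\\
 &=\beta\,\fQ(\partial)\det(\partial)^lR\,\big|_{X=0}.
\end{align*}
The polynomial $R$ does not involve $X_2$ or $X_3$, so we may replace the off-diagonal blocks of $\partial$ by zero. This turns $\fQ(\partial)\det(\partial)^l$ into $R(\partial)$. Hence
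\[
 \cI(\alpha)=\beta\,R(\partial)R\,\big|_{X=0}.
\]
The right side factors over the two diagonal blocks. We finish by applying Proposition \ref{prop:norm} to each block, noting that $d_{\ulam+l}=d_\utau$, $d_{\ueta+l}=d_\unu$, $l+a=\alpha-b$ and $l+b=\alpha-a$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:integer}
Assume \eqref{eq:cond}. If $\alpha=s+\frac{k+n}{2}$ is an integer and $\alpha\geq n$, then
\begin{equation}\label{eq:final}
 Z(s)=\frac{(2\pi)^{ab}(2\pi i)^{-N}\;\Pi(\alpha)}{d_\utau\,d_\unu\prod_{j=1}^n\Gamma(\alpha-j+1)}
 =\frac{2^{-n}\,i^{-ab}\,(2\pi i)^{n\alpha-\frac{n(n-1)}{2}}\;E\big(s+\frac12\big)}{d_\utau\,d_\unu\prod_{j=1}^n\Gamma(\alpha-j+1)} .
\end{equation}
In particular, Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
The first equality combines Propositions \ref{prop:compact} and \ref{prop:key}, and the second is \eqref{eq:E}. For Theorem \ref{thm:main}, take $\alpha=k$. Its first expression follows from $k+\lambda_j=\tau_j+\frac{k-r}{2}$ and $k+\eta_j=\nu_j^*+\frac{k+r}{2}$. Its second follows from
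\[
 (2\pi i)^{nk}=(-1)^{nr}(-2\pi i)^{nk},\qquad
 2^{-n}(2\pi i)^{-\frac{n(n-1)}{2}}=\frac{2^{\frac{n(n-3)}{2}}\,i^{-\frac{n(n-1)}{2}}}{2^{n(n-1)}\,\pi^{\frac{n(n-1)}{2}}}.\qedhere
\]
\end{proof}

\subsection{General $s$, and the left of the center}

\begin{thm}\label{thm:alls}
Assume \eqref{eq:cond}. Then \eqref{eq:final} holds whenever $\mathrm{Re}\,s\geq\frac{n-k}{2}$, and it continues $Z(s)$ to a rational function of $s$.
\end{thm}

\begin{proof}
The region in question is $\mathrm{Re}\,\alpha\geq n$. By Proposition \ref{prop:compact}, $Z(s)$ is continuous and of polynomial growth there, and holomorphic in the interior. The middle term of \eqref{eq:final} has $n$ gamma factors in the numerator and $n$ in the denominator, all with arguments in $\alpha+\bZ$. So it is a rational function. It has no pole in the region, since the arguments in \eqref{eq:Pi} have real part at least $1$. The difference of the two functions, divided by a large power of $\alpha$, is bounded and vanishes at $\alpha=n+1,n+2,\dots$. By Carlson's theorem, a bounded holomorphic function on $\mathrm{Re}\,\alpha>n$ with these zeros vanishes identically.
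\end{proof}

The point $s=\frac{n-k}{2}$ is the case $\alpha=n$ of Theorem \ref{thm:integer}. For our section the integral converges there, and
\[
 Z\big(\tfrac{n-k}{2}\big)=\frac{2^{-n}\,i^{-ab}\,(2\pi i)^{\frac{n(n+1)}{2}}}{d_\utau\,d_\unu\prod_{j=1}^n\Gamma(j)}\;E\big(\tfrac{n-k+1}{2}\big).
\]
This value is studied in \cite[Theorem 5.4.1]{EL} by means of the local functional equation. The constant printed there differs from ours by a power of $\sqrt2$ and a fourth root of unity. In the example of Remark \ref{rmk:two} we have $E\big(\frac{n-k+1}{2}\big)=2(2\pi i)^{-1}$, and the formula above returns the required value $1$.

\begin{thebibliography}{EHLS20}

\bibitem[Boc44]{Bo} S. Bochner, \emph{Group invariance of Cauchy's formula in several variables}, Ann. of Math. \textbf{45} (1944), 686--707.

\bibitem[CSS13]{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013), 474--594; arXiv:1105.6270.

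\bibitem[EHLS20]{EHLS} E. Eischen, M. Harris, J.-S. Li and C. Skinner, \emph{$p$-adic $L$-functions for unitary groups}, Forum Math. Pi \textbf{8} (2020), e9.

\bibitem[EL20]{EL} E. Eischen and Z. Liu, \emph{Archimedean zeta integrals for unitary groups}, arXiv:2006.04302. References are to the arXiv text.

\bibitem[FK94]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[Gar84]{Ga84} P. Garrett, \emph{Pullbacks of Eisenstein series; applications}, Automorphic forms of several variables, Progr. Math. 46, Birkh\"auser, 1984.

\bibitem[Gar08]{Ga08} P. Garrett, \emph{Values of Archimedean zeta integrals for unitary groups}, Eisenstein series and applications, Progr. Math. 258, Birkh\"auser, 2008.

\bibitem[HC56]{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups VI}, Amer. J. Math. \textbf{78} (1956), 564--628.

\bibitem[Hua63]{Hua} L. K. Hua, \emph{Harmonic analysis of functions of several complex variables in the classical domains}, Transl. Math. Monogr. 6, Amer. Math. Soc., 1963.

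\bibitem[Kou06]{Ko} K. Koufany, \emph{Jordan algebras, geometry of Hermitian symmetric spaces and non-commutative Hardy spaces}, arXiv:math/0609446.

\bibitem[Liu19]{Liu} Z. Liu, \emph{The doubling Archimedean zeta integrals for $p$-adic interpolation}, arXiv:1904.07121.

\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Nak23]{Na} R. Nakahama, \emph{Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups}, SIGMA \textbf{19} (2023), 049; arXiv:2207.11663.

\bibitem[Ner11]{Ne} Yu. A. Neretin, \emph{Lectures on Gaussian integral operators and classical groups}, European Mathematical Society, 2011.

\bibitem[PSR87]{PSR} I. Piatetski-Shapiro and S. Rallis, \emph{$L$-functions for the classical groups}, Explicit constructions of automorphic $L$-functions, Lecture Notes in Math. 1254, Springer, 1987.

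\bibitem[Shi84]{Sh84} G. Shimura, \emph{On differential operators attached to certain representations of classical groups}, Invent. Math. \textbf{77} (1984), 463--488.

\bibitem[Shi00]{Sh00} G. Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

\bibitem[Tak25]{Ta} N. Takeda, \emph{Differential operators on Hermitian modular forms on $\mathrm{U}(n,n)$}, arXiv:2506.18236.

\end{thebibliography}

\end{document}
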